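\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Pb}{\mathcal P}
\newcommand{\Pf}{\mathcal P_{\mathrm{fg}}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title{An $F$-regular ring that is not strongly $F$-regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $F$-regularity does not imply strong $F$-regularity for
Noetherian rings. For every odd prime $p$ and every $d\ge5$ we construct a
$d$-dimensional Cohen--Macaulay local UFD of characteristic $p$ that is
$F$-regular, is strongly $F$-regular at every non-maximal prime, and is not
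strongly $F$-regular. The ring is not excellent. We also determine which
complete local rings are completions of weakly $F$-regular, of $F$-regular,
and of strongly $F$-regular local rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper settles two problems in tight closure theory. The method is the
one by which Jiang, Li, Sun, Wang, Xiao and Yu \cite{JLSWXY} treat
Anderson's problem on quasi-complete rings. They separate a weak property of
local rings from a strong one in three moves. They read the weak property as
a condition on the generic formal fiber, choose a complete ring carrying an
obstruction to the strong property, and descend to a UFD with that completion
and that fiber. The descent is a theorem of Jensen \cite{Jensen}, built on
work of Heitmann \cite{Heitmann}. We apply the same plan to $F$-regularity,
where the main difficulty is to find the complete ring.

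Our main result concerns Problem~\ref{prob:strong}, which asks whether every
$F$-regular ring is strongly $F$-regular. Both notions are due to Hochster and
Huneke \cite{HH89,HH90}, and their agreement is part of the conjecture that all
versions of $F$-regularity coincide. The implication is known for Gorenstein
rings and for positively graded algebras over a field \cite{LS}. Under
standard finiteness hypotheses it is known in dimension three
\cite{Williams}, for rings that are $\mathbf Q$-Gorenstein on the punctured
spectrum \cite{MacCrimmon}, and in dimension four \cite{AP}. Aberbach, Huneke
and Polstra \cite{AHP} proved it for excellent local rings whose
anti-canonical algebra is Noetherian on the punctured spectrum. As they
explain, the implication for all excellent rings would then follow from the
minimal model program in characteristic $p$. We show that for Noetherian
rings the answer is negative (Theorem~\ref{thm:strong}). The counterexample
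is Cohen--Macaulay and factorial, so the Rees algebra of each of its
divisorial ideals is a polynomial ring, and it is strongly $F$-regular away
from the closed point.

Problem~\ref{prob:completion} asks which complete local rings arise as
completions of rings in these classes. The closest earlier work is that of
Loepp and Rotthaus \cite{LR}, who found a weakly $F$-regular ring whose
completion is not weakly $F$-regular, and that of Loepp and Simpson
\cite{LoeppSimpson}, who gave sufficient conditions for being the completion
of a weakly $F$-regular domain. The idea of controlling tight closure through
the generic formal fiber comes from these papers. We give necessary and
sufficient conditions for all three classes (Theorem~\ref{thm:completion}),
in terms of the splitting prime of Aberbach and Enescu \cite{AE} and a
finitistic variant of it.

The link between the two problems is a complete ring $T$ over $k[[t]]$ on
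which the two primes differ. It is glued from toric pieces by two involutions
whose product is a translation of infinite order, in the spirit of Koll\'ar's
non-normal examples \cite{Kollar}. The translation is so restrictive that no
$p^{-e}$-linear map $T\to T$ sends $t$ to $1$. Modulo any fixed power of $t$,
however, the pigeonhole principle produces many characters that the
translation fixes, and these give maps that do send $t$ to a unit.

Two limitations should be stated. Our rings are not excellent, so we do not
decide whether excellent $F$-regular rings are strongly $F$-regular. Also,
the construction of $T$ requires $p$ to be odd.

\section{Statements of the problems}

Local rings are Noetherian, all rings have prime characteristic $p$, and $q$
denotes $p^e$. Let $R^\circ$ be the complement of the minimal primes of a
Noetherian ring $R$. An element $x$ is in the \emph{tight closure} of an ideal
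$I$ if, for some $c\in R^\circ$, we have $cx^q\in I^{[q]}$ for all $e\gg0$.
The ring $R$ is \emph{weakly $F$-regular} if every ideal is tightly closed,
and \emph{$F$-regular} if its localization at every prime is weakly
$F$-regular. A local ring $R$ is \emph{strongly $F$-regular} if for each
$c\in R^\circ$ there is an $e\ge1$ such that the map $R\to F^e_*R$,
$1\mapsto c$, is pure. For local rings this is equivalent to asking that
every submodule of every module be tightly closed \cite{Hashimoto}. Strongly
$F$-regular local rings are $F$-regular.

\begin{problem}[cf.\ \cite{LoeppSimpson}]\label{prob:completion}
Which complete local rings of characteristic $p$ are completions of weakly
$F$-regular, of $F$-regular, or of strongly $F$-regular local rings?
\end{problem}

\begin{problem}[Hochster--Huneke; see {\cite[\S1]{AHP}}]\label{prob:strong}
Is every $F$-regular local ring strongly $F$-regular?
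\end{problem}

\section{Proofs}

We treat Problem~\ref{prob:completion} first, because its solution reduces
Problem~\ref{prob:strong} to the construction of one complete ring.

\subsection{Solution to Problem~\ref{prob:completion}}

For an $R$-module $M$, let $F^e(M)$ be its base change along the $e$-th
Frobenius map, and let $x^q\in F^e(M)$ be the image of $x\in M$. The ring $R$
is \emph{$F$-pure} if all the maps $x\mapsto x^q$ are injective. An additive
map $\varphi$ from $R$ to an $R$-module is \emph{$q^{-1}$-linear} if
$\varphi(h^qf)=h\varphi(f)$ for all $h,f\in R$.

Let $R$ be an $F$-pure local ring. A \emph{pair} $(M,x)$ is an $R$-module $M$
with a nonzero element $x$. We say that $c\in R$ \emph{kills} the pair if
$cx^q=0$ in $F^e(M)$ for all $e\ge0$. It is enough to require this for
$e\gg0$, since $cx^{qq'}=0$ gives $(cx^q)^{q'}=0$ and hence $cx^q=0$. Put
\begin{align*}
 \Pb(R)&=\{c\in R: c\text{ kills some pair }(M,x)\},\\
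 \Pf(R)&=\{c\in R: c\text{ kills some pair }(M,x)
          \text{ with $M$ of finite length}\}.
\end{align*}
The first set is the splitting prime of \cite{AE}. We shall use the following
known results.

\begin{enumerate}[(i)]
\item A weakly $F$-regular local ring is an $F$-pure normal domain, and the
zero submodule of each finitely generated module over it is tightly closed
\cite[Corollary~5.11, Proposition~8.7]{HH90}, \cite{FW}. $F$-purity passes to
localizations, and a local ring is $F$-pure if and only if its completion is
\cite{HR}.
\item A complete $F$-pure local ring $T$ has a faithfully flat local
extension $T'$ that is $F$-finite and $F$-pure. This is the
$\Gamma$-construction \cite[\S6]{HH94}, \cite[Lemma~2.9]{EH}. If $T$ is
$F$-finite, one takes $T'=T$.
\item If $T'$ is Noetherian and $F$-finite, and $\varphi\colon T'\to T'$ is
$p^{-1}$-linear with $\varphi(1)=1$, then only finitely many primes $\q'$
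satisfy $\varphi(\q')\subseteq\q'$ \cite[\S5]{Schwede}; see also \cite{KM}.
\item Let $(T,\m)$ be a complete local ring of characteristic $p$. Let
$\q_0,\dots,\q_r$ be non-maximal primes such that each associated prime of $T$
lies in one of them. Then there is a local domain $A$ with $\widehat A=T$
such that a prime of $T$ meets $A$ in zero exactly when it lies in some $\q_i$
\cite[Theorem~3.1]{CL}. If moreover $T$ is Cohen--Macaulay, $\dim T\ge2$ and
$|T|=|T/\m|$, then $A$ can be taken to be a UFD \cite[\S2]{Jensen}.
\end{enumerate}

\begin{theorem}\label{thm:completion}
Let $(T,\m)$ be a complete local ring of characteristic $p$ and positive
dimension.
\begin{enumerate}[\rm(1)]
\item The following are equivalent: $T$ is the completion of a weakly
$F$-regular local ring; $T$ is the completion of an $F$-regular local ring;
$T$ is $F$-pure and $\Pf(T)\ne\m$.
\item $T$ is the completion of a strongly $F$-regular local ring if and only
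if $T$ is $F$-pure and $\Pb(T)\ne\m$.
\end{enumerate}
In {\rm(1)} the $F$-regular ring can be chosen strongly $F$-regular at every
non-maximal prime. If in addition $T$ is Cohen--Macaulay, $\dim T\ge2$ and
$|T|=|T/\m|$, it can also be chosen to be a UFD.
\end{theorem}

\begin{proof}
In Steps 1--3, $(R,\m_R)$ is an $F$-pure local ring. Let $E$ be the injective
hull of its residue field, $\varepsilon$ a generator of the socle of $E$, and
$E_n=(0:_E\m_R^n)$.

\step{Step 1: $\Pf(R)\subseteq\Pb(R)$ are prime ideals.}
For each pair $(M,x)$ there is a linear map $M\to E$ with
$x\mapsto\varepsilon$. If $M$ has finite length, its image lies in some $E_n$.
Hence $\Pb(R)$ is the ideal of elements killing $(E,\varepsilon)$, and
$\Pf(R)$ is the ascending union of the ideals of elements killing
$(E_n,\varepsilon)$. Both ideals are proper.

Let $c,c'\notin\Pf(R)$ and let $(M,x)$ be a pair of finite length. Choose $e$
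with $cx^q\ne0$. As $F^e(M)$ has finite length, there is a power $q'$ of $p$
with $c'(cx^q)^{q'}\ne0$. Then $cc'x^{qq'}\ne0$, so $cc'\notin\Pf(R)$. The
same argument with arbitrary pairs shows that $\Pb(R)$ is prime.

If $c\varepsilon^q\ne0$ in $F^e(E)$, then $cx^q\ne0$ for every pair $(M,x)$,
which says that $R\to F^e_*R$, $1\mapsto c$, is pure. So $c\notin\Pb(R)$ if
and only if this map is pure for some $e$, or equivalently for all $e\gg0$.
When $R$ is $F$-finite, purity is the same as splitting, and therefore
\begin{equation}\label{eq:split}
 c\notin\Pb(R)\iff
 \varphi(c)=1\text{ for some $q$ and some $q^{-1}$-linear }\varphi\colon R\to R.
\end{equation}

\step{Step 2: change of rings.}
Let $R\to S$ be a flat local map of $F$-pure local rings. If $c$ kills
$(M,x)$, then it kills $(S\otimes_RM,1\otimes x)$, and $1\otimes x\neq0$ by
faithful flatness. Thus $\Pb(R)\subseteq\Pb(S)$. The modules $E$ and $E_n$
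and their Frobenius base changes are unchanged by completion, so
\begin{equation}\label{eq:contract}
 \Pb(\widehat R)\cap R=\Pb(R),\qquad \Pf(\widehat R)\cap R=\Pf(R).
\end{equation}

\step{Step 3: the two primes detect $F$-regularity.}
By Step~1 and (i), $R$ is strongly $F$-regular if and only if $\Pb(R)=0$. We
claim that $R$ is weakly $F$-regular if and only if $\Pf(R)=0$. The forward
direction is (i). Conversely, suppose $\Pf(R)=0$, and let $x\notin I$ be in
the tight closure of $I$, with multiplier $c\in R^\circ$. Choose $n$ with
$x\notin I+\m_R^n$. Then $c$ kills the pair $(R/(I+\m_R^n),x)$, so $c=0$. This
is a contradiction.

\step{Step 4: finitely many primes control the punctured spectrum.}
Suppose $T$ is $F$-pure. We claim that there are non-maximal primes
$\q_1,\dots,\q_r$ of $T$ such that, for every prime $P\ne\m$, the contraction
of $\Pb(T_P)$ to $T$ lies in some $\q_i$.

Take $T'$ as in (ii), and a $p^{-1}$-linear map $\varphi\colon T'\to T'$ with
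$\varphi(1)=1$. Given $P\neq\m$, choose a prime $P'$ of $T'$ over $P$, and let
$\q'$ be the contraction of $\Pb(T'_{P'})$ to $T'$. If $\varphi(c)\notin\q'$,
then by \eqref{eq:split} some $q^{-1}$-linear map on $T'_{P'}$ sends
$\varphi(c)$ to $1$. Composing it with $\varphi$ shows that $c\notin\q'$. So
$\varphi(\q')\subseteq\q'$, and by (iii) only finitely many $\q'$ occur. The
prime $\q'\cap T$ lies in $P$, so it is not maximal. It contains the
contraction of $\Pb(T_P)$ by Step~2. This proves the claim.

The ring $T$ is reduced and of positive dimension. If $P$ is an associated
prime, then $P\neq\m$ and $T_P$ is a field, so $\Pb(T_P)$ contracts to $P$.
Hence every associated prime lies in some $\q_i$.

\step{Step 5: conclusion.}
Let $A$ be a weakly $F$-regular local ring with $\widehat A=T$. Then $T$ is
$F$-pure, and $\Pf(T)\cap A=0$ by \eqref{eq:contract} and Step~3. Since
$\m\cap A\ne0$, we get $\Pf(T)\ne\m$. If $A$ is strongly $F$-regular, the same
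argument gives $\Pb(T)\ne\m$.

Conversely, let $T$ be $F$-pure with $\q_0:=\Pf(T)\ne\m$. Apply (iv) to
$\q_0,\q_1,\dots,\q_r$ to obtain $A$, which is a UFD under the additional
hypotheses. The ring $A$ is $F$-pure and $\Pf(A)=\q_0\cap A=0$, so $A$ is
weakly $F$-regular. Let $\mathfrak p$ be a non-maximal prime of $A$, and let
$P$ be a prime of $T$ over it. By Steps 2 and 4, the contraction of
$\Pb(A_{\mathfrak p})$ to $A$ lies in some $\q_i\cap A=0$. Thus
$A_{\mathfrak p}$ is strongly $F$-regular, and $A$ is $F$-regular.

If $\Pb(T)\ne\m$, take $\q_0=\Pb(T)$ instead. Then $\Pb(A)=0$, and $A$ is
strongly $F$-regular.
\end{proof}

\subsection{Solution to Problem~\ref{prob:strong}}

By Theorem~\ref{thm:completion}, we need a complete $F$-pure local ring
$(T,\m)$ with $\Pf(T)\ne\m$ and $\Pb(T)=\m$. Such a ring is the completion of
an $F$-regular ring, and is not the completion of any strongly $F$-regular
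ring.

\begin{theorem}\label{thm:strong}
Let $p$ be an odd prime and let $d\ge5$. There is a $d$-dimensional
Cohen--Macaulay local UFD $A$ of characteristic $p$ such that
\begin{enumerate}[\rm(1)]
\item $A$ is $F$-regular, and $A_{\mathfrak p}$ is strongly $F$-regular for
every non-maximal prime $\mathfrak p$;
\item for every non-unit $c\in A$ and every $e$, the map $A\to F^e_*A$,
$1\mapsto c$, is not pure.
\end{enumerate}
In particular, $A$ is not strongly $F$-regular.
\end{theorem}

\begin{proof}
Let $k$ be an algebraically closed field of characteristic $p$ and cardinality
$2^{\aleph_0}$. Put $V=k[[t]]$ and $s=d-3\ge2$.

\step{Step 1: definition of $T$.}
Choose a $p$-adic integer $\alpha\notin\mathbf Q$, and set
\[
 \lambda_1=1+t,\qquad \lambda_2=(1+t)^\alpha,\qquad
 \lambda^m=\lambda_1^{m_1}\lambda_2^{m_2}\quad(m\in\mathbf Z^s).
\]
The homomorphism $\mathbf Z_p\to V^\times$, $\delta\mapsto(1+t)^\delta$, is
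injective. Hence
\begin{equation}\label{eq:indep}
 \lambda^m=1\iff m_1=m_2=0.
\end{equation}
Let
\[
 \bar L=k[z_1^{\pm1},\dots,z_s^{\pm1}],\qquad
 L=V[z_1^{\pm1},\dots,z_s^{\pm1}].
\]
We expand $f\in L$ as $\sum_{j\ge0}f_jt^j$ with $f_j\in\bar L$. Let
$L_n\subseteq L$ be the $V$-span of the $z^m$ with
$|m|:=\max_h|m_h|\le n$. Define $V$-algebra involutions $\sigma,\tau$ of $L$,
fixing $z_3,\dots,z_s$, by
\[
 \sigma(z_h)=z_h^{-1},\qquad \tau(z_h)=\lambda_hz_h^{-1}\qquad(h=1,2).
\]
Both preserve every $L_n$. Their product $\gamma=\sigma\tau$ is the
translation $z^m\mapsto\lambda^mz^m$.

Put $y_h=z_h-1$ and $\n=(y_1,y_2)\bar L$. For $i\ge0$ let
\[
 \fa_i=\{f\in L: f_j\in\n^{2(i-j)}\text{ for all }j<i\}.
\]
These are $\sigma$-stable ideals with $\fa_i\fa_{i'}\subseteq\fa_{i+i'}$. We
have $\fa_0=L$, $t\in\fa_1$ and $1\notin\fa_1$.

We work in the ring $\mathcal R=L[[u,v,w]]/(uw)$. A \emph{monomial} is an
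element $\mu=u^av^bw^i$ with $ai=0$, and its degree is $n=a+b+i$. Define
\[
 C(\mu)=\begin{cases}
  L_n^\sigma\cap\fa_i & \text{if } a=0,\\
  L_n^\tau & \text{if } b=i=0,\\
  L_n & \text{if } a,b>0,
 \end{cases}
\]
where superscripts denote invariants. The first two cases overlap only at
$\mu=1$, where both give $V$. If a nonzero product $\mu\nu$ falls under the
first or the second case, then so do $\mu$ and $\nu$. Hence
$C(\mu)C(\nu)\subseteq C(\mu\nu)$ whenever $\mu\nu\ne0$, and
\[
 T_*=\bigoplus_\mu C(\mu)\mu\ \subseteq\ T=\prod_\mu C(\mu)\mu
\]
are subrings of $\mathcal R$. Note that $u$, $v$ and $tw$ lie in $T$. Let
$Q\subseteq T$ be the ideal of series whose coefficient of $\mu=1$ is zero.
Then $T/Q=V$, and we put $\m=Q+tT$.

\step{Step 2: $(T,\m)$ is a complete Cohen--Macaulay local ring of
dimension $d$.}
Consider the graded $V$-algebras
\[
 B_0=\bigoplus_nL_nX^n,\qquad B_1=\bigoplus_{a,b}L_{a+b}u^av^b,\qquad
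 B_2=\bigoplus_{b,i}(L_{b+i}\cap\fa_i)v^bw^i .
\]
The elements $(z_1\cdots z_s)^{-n}y^\beta$ with $0\le\beta_h\le2n$ form a
$V$-basis of $L_n$. The submodule $L_n\cap\fa_i$ is spanned by the elements
$t^j(z_1\cdots z_s)^{-n}y^\beta$ with $j\geq0$ and
$2j+\beta_1+\beta_2\ge2i$. So each of the three algebras has the form
$V\otimes_{k[t]}k[\Sigma]$, where $\Sigma$ is the set of lattice points in a
pointed rational polyhedral cone. The cones have dimensions $d-1$, $d$ and $d$.
By Gordan's lemma and Hochster's theorem \cite{Hochster}, the rings
$k[\Sigma]$ are finitely generated and Cohen--Macaulay. Tensoring with $V$
keeps $t$ a nonzerodivisor and does not change the quotient by $t$. Thus
$B_0,B_1,B_2$ are finitely generated over $V$, and are Cohen--Macaulay of
dimensions $d-1,d,d$ at their homogeneous maximal ideals.

Setting $w=0$ and $u=0$ respectively embeds $T_*$ in $B_1\times B_2$. The image
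of $T_*$ in $B_2$ is $B_2^\sigma$, so $B_2$ is integral over $T_*$. An element
$f\mu$ of $B_1$ lies in the image of $T_*$ unless $\mu$ is a power of $v$ or of
$u$. In those cases it is a root of $(Y-f\mu)(Y-\iota(f)\mu)$, with
$\iota=\sigma$ or $\iota=\tau$ respectively, and this polynomial has
coefficients in the image of $T_*$. So $B_1\times B_2$ is integral, hence
finite, over $T_*$. By the Artin--Tate lemma, $T_*$ is a finitely generated
$V$-algebra. It has dimension $d$ at $\m_*=\m\cap T_*$.

Let $B_0^-=\{f\in B_0:\tau f=-f\}$. There is an exact sequence of finite
$T_*$-modules
\[
 0\to T_*\to B_1\oplus B_2^\sigma\to B_0\oplus B_0^-\to0,
\]
in which the last map is
\[
 (f,f')\mapsto\bigl(f|_{u=0}-f'|_{w=0},\ (1-\tau)(f|_{v=0})\bigr).
\]
Here the remaining variable in each component is renamed $X$. The ring $T_*$
acts on $B_0$ through $u=w=0$, and on $B_0^-$ through $v=w=0$. Exactness in the
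middle restates the definition of $C(\mu)$. The last map is onto, because
$B_0^-$ is zero in degree $0$ and $(h(v)+\frac12h^-(u),0)$ maps to $(h,h^-)$.
Since $p$ is odd, $B_2^\sigma$ is a direct summand of $B_2$ over $B_2^\sigma$,
and $B_0^-$ is a direct summand of $B_0$ over $B_0^\tau$. So at $\m_*$ the
middle term has depth at least $d$, and the right-hand term has depth at least
$d-1$. Therefore $T_*$ has depth $d$ at $\m_*$.

By finite generation, the ideals $t^nT_*+(T_*)_{\ge n}$ are cofinal with the
powers of $\m_*$. Each $C(\mu)$ is a finite $V$-module, so $T$ is the
$\m_*$-adic completion of $T_*$. This proves the assertion. The residue field
of $T$ is $k$, so $T$ is $F$-finite and $|T|=|T/\m|=2^{\aleph_0}$.

\step{Step 3: a supply of $q^{-1}$-linear maps.}
Fix $q=p^e$ with $e\ge1$. Define an additive map $\pi\colon\bar L\to\bar L$ as
follows: for $\kappa\in k$, put $\pi(\kappa z^m)=\kappa^{1/q}z^{m/q}$ if
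$m\in q\mathbf Z^s$, and $\pi(\kappa z^m)=0$ otherwise. For $r\in\{0,1\}$
define
\[
 \pi_r\colon L\to L,\qquad \pi_r(f)=\sum_{j\ge0}\pi(f_{qj+r})\,t^j .
\]
These maps are $q^{-1}$-linear, commute with $\sigma$, and send $L_{qn+q-1}$
into $L_n$. They also commute with $\gamma$. Indeed, $\pi_r$ kills $Vz^m$ for
$m\notin q\mathbf Z^s$, and for $\kappa\in V$ we have
$\pi_r(\kappa\lambda^{qm}z^{qm})=\lambda^m\pi_r(\kappa z^{qm})$ with
$\pi_r(\kappa z^{qm})\in Vz^m$. Hence they commute with $\tau$.

We need the following estimate for $n\geq1$:
\begin{equation}\label{eq:round}
 f\in\n^{2qn}\text{ and }\sigma f=f\quad\Longrightarrow\quad\pi(f)\in\n^{2n}.
\end{equation}
If $\beta_1+\beta_2=2qn$, then
$\lfloor\beta_1/q\rfloor+\lfloor\beta_2/q\rfloor\ge2n-1$. So
$\n^{2qn}\subseteq(\n^{2n-1})^{[q]}$, and $\pi(f)\in\n^{2n-1}$. The involution
$\sigma$ acts trivially on $\bar L/\n$, and $\sigma(y_h)\equiv-y_h$ modulo
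$\n^2$ for $h=1,2$. Thus $\sigma$ acts as $-1$ on $\n^{2n-1}/\n^{2n}$. Since
$\pi(f)$ is $\sigma$-invariant and $p$ is odd, \eqref{eq:round} follows.

Now let $g\in\bar L\cap L_{q-1}$ be a $\sigma$-invariant element of $\n^{2r}$,
where $\n^0=\bar L$. Define a $q^{-1}$-linear map
\[
 \Phi_{r,g}\colon\mathcal R\to\mathcal R,\qquad
 \sum_\mu f^{(\mu)}\mu\ \longmapsto\ \sum_\mu\pi_r\bigl(gf^{(\mu^q)}\bigr)\,\mu .
\]
Let $T^\sharp\supseteq T$ be the subring of $\mathcal R$ obtained by replacing
each $C(u^n)$ with $L_n$. We claim that
\begin{equation}\label{eq:sharp}
 \Phi_{r,g}(T)\subseteq T^\sharp .
\end{equation}
Let $\mu$ have degree $n$ and let $f\in C(\mu^q)$. Then $gf\in L_{qn+q-1}$, so
$\pi_r(gf)\in L_n$. It remains to consider $\mu=v^bw^i$. In that case $f$ is
$\sigma$-invariant, and so is $\pi_r(gf)$. For $j<i$ we have $qj+r<qi$, and
therefore
\[
 gf_{qj+r}\in\n^{2r}\,\n^{2(qi-qj-r)}=\n^{2q(i-j)} .
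\]
By \eqref{eq:round}, the coefficient of $t^j$ in $\pi_r(gf)$ lies in
$\n^{2(i-j)}$. So $\pi_r(gf)\in\fa_i$, which proves \eqref{eq:sharp}.

For $r=0$ and $g=1$ the map also preserves $\tau$-invariance. It therefore
sends $T$ to $T$, and it sends $1$ to $1$. Hence $T$ is $F$-pure.

\step{Step 4: $t\notin\Pf(T)$.}
Let $(M,x)$ be a pair of finite length over $T$. Choose a power $\ell$ of $p$
with $t^\ell M=0$, and choose $q>\ell^2$. There are more than $q$ pairs of
integers $(m_1,m_2)$ with $0\le m_1,m_2\le\sqrt q$. Two of them give the same
value of $m_1+\alpha m_2$ modulo $q\mathbf Z_p$. Their difference is a nonzero
vector $m'=(m_1',m_2',0,\dots,0)$ with $|m'|\le\sqrt q$ and
$\lambda^{m'}\equiv1\pmod{t^q}$. Put $m=\ell m'$. Then
\[
 0<|m|<q,\qquad \lambda^m\equiv1\pmod{t^{\ell q}} .
\]
The element
\[
 g=z^m-2+z^{-m}=z^{-m}(z^m-1)^2
\]
is $\sigma$-invariant, lies in $L_{q-1}$ and in $\n^2$, and satisfies
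$g-\tau g\in t^{\ell q}L$. Let $\Phi=\Phi_{1,g}$.

For $f\in C(u^{qn})=L_{qn}^\tau$ we have
\[
 (1-\tau)\pi_1(gf)=\pi_1\bigl((g-\tau g)f\bigr)\in t^\ell L\cap L_n=t^\ell L_n .
\]
Writing $1=\frac12(1+\tau)+\frac12(1-\tau)$ gives
$\pi_1(gf)\in C(u^n)+t^\ell L_n$. Together with \eqref{eq:sharp}, this shows
that $\Phi(T)\subseteq T+t^\ell T^\sharp$. Also
$T\cap t^\ell T^\sharp=t^\ell T$, because $t^\ell f$ is $\tau$-invariant only if
$f$ is. So $\Phi$ induces a $q^{-1}$-linear map
\[
 \bar\Phi\colon T\longrightarrow(T+t^\ell T^\sharp)/t^\ell T^\sharp
 \cong T/t^\ell T .
\]
As $m\notin q\mathbf Z^s$, we have $\Phi(t)=\pi_1(tg)=-2$. Since $t^\ell M=0$,
the rule $cx_1^q\mapsto\bar\Phi(c)x_1$, for $c\in T$ and $x_1\in M$, defines an
additive map $F^e(M)\to M$. It sends $tx^q$ to $-2x\ne0$. So $t$ does not kill
$(M,x)$, and $t\notin\Pf(T)$.

\step{Step 5: $Q\subseteq\Pb(T)$.}
Each element of $Q$ is a sum $h'+h''$ in $T$, where $h'$ involves only the
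monomials $u^n$ with $n\ge1$, and $h''$ involves no monomial $u^n$ with
$n\ge0$. By \eqref{eq:split} it suffices to show that no $q^{-1}$-linear map
$\varphi\colon T\to T$ sends $h'$ or $h''$ to $1$.

If $\varphi(h')=1$, then $tw=\varphi((tw)^qh')=\varphi(0)=0$, which is false.
Suppose that $\varphi(h'')=1$, and put $\xi=z_1u\in\mathcal R$. Both $v\xi$ and
$\xi^qh''$ lie in $T$, since they involve only monomials $u^av^b$ with $a,b>0$
and have coefficients in $L_{a+b}$. Therefore
\[
 v\xi=\varphi\bigl((v\xi)^qh''\bigr)=v\,\varphi(\xi^qh'').
\]
As $v$ is a nonzerodivisor in $\mathcal R$, we get $\xi\in T$. This is false,
because $\tau z_1\ne z_1$.

\step{Step 6: $t\in\Pb(T)$.}
Suppose that $\varphi\colon T\to T$ is $q^{-1}$-linear and $\varphi(t)=1$. For
each monomial $\mu$ define $\psi_\mu\colon C(\mu^q)\to C(\mu)$ by letting
$\psi_\mu(f)$ be the coefficient of $\mu$ in $\varphi(f\mu^q)$. Comparing
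coefficients in $\varphi((h\nu)^qf\mu^q)=h\nu\,\varphi(f\mu^q)$ gives
\begin{equation}\label{eq:rule}
 \psi_{\mu\nu}(h^qf)=h\,\psi_\mu(f)
 \qquad\bigl(f\in C(\mu^q),\ h\in C(\nu),\ \mu\nu\ne0\bigr).
\end{equation}
Taking $h=1$ shows that the maps $\psi_{(uv)^n}\colon L_{2nq}\to L_{2n}$, for
$n\ge1$, are restrictions of a single map $\psi\colon L\to L$. By
\eqref{eq:rule}, $\psi$ is $q^{-1}$-linear. Taking $h=1$ again, with
$\nu=uv$, $u^n$ or $v^n$, shows that $\psi_1$, $\psi_{v^n}$ and $\psi_{u^n}$
are also restrictions of $\psi$. Finally, let $f\in C(w^q)\subseteq C(v^q)$.
Applying \eqref{eq:rule} twice with $h=t$ gives
$t\psi_w(f)=\psi_{vw}(t^qf)=t\psi_v(f)$. So $\psi_w$ is a restriction of $\psi$
too. We conclude that
\begin{equation}\label{eq:psi}
 \psi(t)=1,\qquad \psi(L^\sigma)\subseteq L^\sigma,\qquad
 \psi(L^\tau)\subseteq L^\tau,\qquad
 \psi(L_q^\sigma\cap\fa_q)\subseteq\fa_1 .
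\end{equation}

Let $\iota$ be $\sigma$ or $\tau$, and put $\eta=z_1-\iota z_1\ne0$, so that
$\iota\eta=-\eta$. If $\iota f=-f$, then $\eta^qf$ is $\iota$-invariant because
$q$ is odd. Hence $\eta\psi(f)=\psi(\eta^qf)$ is $\iota$-invariant, and
$\iota\psi(f)=-\psi(f)$. Thus $\psi$ preserves both eigenspaces of $\iota$. It
follows that $\psi$ commutes with $\sigma$ and $\tau$, and so with $\gamma$.

Fix $m,m'\in\mathbf Z^s$. For $\kappa\in V$, let $\theta(\kappa)$ be the
coefficient of $z^{m'}$ in $\psi(\kappa z^m)$. The map $\theta\colon V\to V$ is
$q^{-1}$-linear, and the identity $\psi\gamma=\gamma\psi$ gives
\[
 \theta(\lambda^m\kappa)=\lambda^{m'}\theta(\kappa)=\theta(\lambda^{qm'}\kappa).
\]
So $\theta$ vanishes on $\delta V$, where $\delta=\lambda^m-\lambda^{qm'}$.
Then $\delta\theta(\kappa)=\theta(\delta^q\kappa)=0$ for all $\kappa$. If
$(m_1,m_2)\notin q\mathbf Z^2$, then $\delta\ne0$ by \eqref{eq:indep}, and so
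$\theta=0$. As $m'$ was arbitrary,
\begin{equation}\label{eq:vanish}
 \psi(Vz^m)=0\qquad\text{whenever }(m_1,m_2)\notin q\mathbf Z^2 .
\end{equation}

Since $(z-1)^{q-1}=1+z+\dots+z^{q-1}$ in characteristic $p$, we have
\[
 G:=(z_1z_2)^{-(q-1)/2}(y_1y_2)^{q-1}
   =\sum_{|m_1|,\,|m_2|\le(q-1)/2}z_1^{m_1}z_2^{m_2}.
\]
The first expression shows that $G\in\n^{2(q-1)}$, so $tG\in\fa_q$. The second
shows that $tG\in L_q^\sigma$. Hence $\psi(tG)\in\fa_1$ by \eqref{eq:psi}. On
the other hand, by \eqref{eq:vanish} only the term $m_1=m_2=0$ contributes to
$\psi(tG)$. So $\psi(tG)=\psi(t)=1\notin\fa_1$. This contradiction shows that
$\varphi$ does not exist, and $t\in\Pb(T)$ by \eqref{eq:split}.

\step{Step 7: conclusion.}
By Steps 2--4, $T$ is a complete $F$-pure Cohen--Macaulay local ring of
dimension $d$ with $|T|=|T/\m|$ and $\Pf(T)\ne\m$.
Theorem~\ref{thm:completion} gives a local UFD $A$ with $\widehat A=T$ that
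satisfies (1). Like its completion, $A$ is Cohen--Macaulay of dimension $d$.
By Steps 5 and 6, $\Pb(T)=\m$. So $\Pb(A)$ is the maximal ideal of $A$ by
\eqref{eq:contract}, and this is assertion (2).
\end{proof}

\noindent The ring $A$ is normal, but its completion is not a domain, since
$u\cdot tw=0$ in $T$. Hence $A$ is not excellent.

\end{document}
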